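\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\tg}{\tilde{\gamma}}

\begin{document}

\title[Finite system scheme for mutually catalytic particles]
{A Short Proof of the Finite System Scheme for Mutually Catalytic
Branching Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two populations of particles on a discrete torus in dimension
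$d\geq3$, each branching at a rate proportional to the local size of the other.
Jamchi Fugenfirov and Mytnik showed by approximate duality that the rescaled
total masses at a fixed time converge in law to those of the mutually catalytic
diffusion, provided that the branching rate is small and the offspring law has a
third moment. We give a short martingale proof. It yields convergence in path
space, for every branching rate and every critical offspring law of finite
variance. The main step is a logarithmic moment bound, which holds because
$uv\log(1+u+v)$ has second derivative at most $2$ in each variable separately.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Mutually catalytic branching goes back to Dawson and Perkins \cite{DP98}. In
their model two continuous masses migrate on $\Z^d$, and the branching rate of
each type at a site is proportional to the mass of the other type there. With
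only one site, the model is the diffusion
\begin{equation}\label{eq:XY}
dX_t=\sqrt{\tg X_tY_t}\,dw^1_t,\qquad dY_t=\sqrt{\tg X_tY_t}\,dw^2_t
\end{equation}
in $\R_+^2$, where $w^1$ and $w^2$ are independent Brownian motions.

The finite system scheme of Cox and Greven \cite{CG90} and Cox, Greven and Shiga
\cite{CGS95} describes a large finite system on the time scale on which its
spatial averages move. Cox, Dawson and Greven \cite{CDG04} carried it out for
the Dawson--Perkins model. On a torus with $N$ sites in dimension $d\geq3$, with
time speeded up by $N$, the two spatial averages converge to the solution of
\eqref{eq:XY}. D\"oring, Klenke and Mytnik \cite{DKM17} obtained a limit of the
same form for the mean field model with infinite branching rate, on the time
scale $N/\log N$.

Jamchi Fugenfirov and Mytnik \cite{JM23} introduced a particle version of the
model, with branching rate $\gamma$ and a critical offspring law $\nu$ of
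variance $\sigma^2$. Their main theorem is the following. Here $(X^n,Y^n)$ is
the pair of rescaled total masses defined in \eqref{eq:def} below, and
$g_\infty(0)$ is the Green function at the origin of the underlying walk on
$\Z^d$.

\begin{thm}[{\cite[Theorem 2.6]{JM23}}]\label{thm:JM}
Suppose that $d\geq3$, that $\sum_kk^3\nu_k<\infty$, and that
\begin{equation}\label{eq:small}
\gamma\sigma^2<3^{-5/2}\bigl(\tfrac12g_\infty(0)+1\bigr)^{-1}.
\end{equation}
Then for each $T\in(0,1]$ the law of $(X^n_T,Y^n_T)$ converges to the law of
$(X_T,Y_T)$, where $(X,Y)$ solves \eqref{eq:XY} with $\tg=\gamma\sigma^2$ and
the same initial value.
\end{thm}

Their proof compares the particle system with a Dawson--Perkins system through
an approximate form of self-duality, and then applies the theorem of
\cite{CDG04}. The errors in the comparison are controlled by fourth moments of
the dual process, which is the reason for \eqref{eq:small}. They conjecture that
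\eqref{eq:small} can be dropped, and they raise the problem of convergence in
path space.

We give a direct proof of Theorem~\ref{thm:JM} that also settles both questions.
It uses no dual process, no result of \cite{CDG04} or \cite{JM23}, and no moment
of $\nu$ beyond the second. Apart from basic stochastic calculus, the only
result quoted is the general diffusion approximation theorem for martingales in
\cite{EK86}.

\subsection{Paper overview}

Section~\ref{sec:model} defines the model, states the result and explains the
method. The moment estimates are in Section~\ref{sec:moments}, and the theorem
is proved in Section~\ref{sec:proof}.

\section{The Model and the Main Result}\label{sec:model}

\subsection{Description of the model}

Fix $d\geq3$, constants $\kappa,\gamma>0$, and a probability law
$(\nu_k)_{k\geq0}$ with
\[
\sum_kk\nu_k=1,\qquad \sigma^2:=\sum_k(k-1)^2\nu_k<\infty .
\]
Put $\tg=\gamma\sigma^2$. For $n\geq1$ regard $\Lambda_n=\{-n,\dots,n\}^d$ as a
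torus, and let $N=|\Lambda_n|=(2n+1)^d$. Let $Q=(q_{xy})$ be the generator of
the walk on $\Lambda_n$ that jumps to each of its $2d$ neighbors at rate
$\kappa/(2d)$. Write $P_t=e^{tQ}$ for its semigroup and $p_t(x,y)=p_t(y,x)$ for
its transition probabilities. For functions on $\Lambda_n$ set
$\langle f,g\rangle=\sum_xf(x)g(x)$.

A state of the particle system is a pair
$(\xi,\eta)\in\mathbb{N}_0^{\Lambda_n}\times\mathbb{N}_0^{\Lambda_n}$, with
total masses $\bxi=\langle\xi,1\rangle$ and $\bet=\langle\eta,1\rangle$. The
process $(\xi_t,\eta_t)_{t\geq0}$ is the Markov chain with transitions
\begin{align*}
(\xi,\eta)&\to(\xi-\delta_x+\delta_y,\eta)
 &&\text{at rate } q_{xy}\,\xi(x),\quad x\neq y,\\
(\xi,\eta)&\to(\xi+(k-1)\delta_x,\eta)
 &&\text{at rate } \gamma\nu_k\,\xi(x)\eta(x),\quad k\geq0,
\end{align*}
together with the same transitions with the roles of $\xi$ and $\eta$ exchanged.
Note that \emph{no transition changes both populations}. This is the process
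constructed from Poisson point processes in \cite{JM23}. We denote its generator
by $L$ and its filtration by $(\mathcal{F}_t)$.

The chain does not explode. Indeed, along the embedded jump chain $\bxi+\bet$ is
a nonnegative martingale, so it is almost surely bounded, and only finitely many
states are visited.

\subsection{Main result}

Fix $\bar\theta=(\theta_1,\theta_2)\in\mathbb{N}_0^2$ and start the chain from
$\xi_0\equiv\theta_1$, $\eta_0\equiv\theta_2$. Define
\begin{equation}\label{eq:def}
X^n_t=\frac{\bxi_{Nt}}{N},\qquad Y^n_t=\frac{\bet_{Nt}}{N},\qquad
A^n_t=\frac1N\sum_{x\in\Lambda_n}\xi_{Nt}(x)\eta_{Nt}(x).
\end{equation}

\begin{thm}\label{thm:main}
Let $d\geq3$, let $\gamma>0$ be arbitrary, and let $\nu$ be critical with finite
variance. Then, as $n\to\infty$,
\[
\mathcal{L}\bigl((X^n_t,Y^n_t)_{t\geq0}\bigr)\longrightarrow
\mathcal{L}\bigl((X_t,Y_t)_{t\geq0}\bigr)
\]
weakly on the Skorokhod space $D([0,\infty),\R^2)$, where $(X,Y)$ is the unique
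solution of \eqref{eq:XY} started at $\bar\theta$. In particular,
$\mathcal{L}(X^n_T,Y^n_T)\to\mathcal{L}(X_T,Y_T)$ for every $T\geq0$.
\end{thm}

The idea is as follows. The processes $X^n$ and $Y^n$ are orthogonal martingales
with the same predictable quadratic variation $\tg\int_0^tA^n_s\,ds$. So the
task is to replace $A^n_s$ by $X^n_sY^n_s$ in this integral. Because the walk
mixes in time $o(N)$, the conditional mean of $A^n_{s+\delta}$ given the past up
to time $s$ is close to $X^n_sY^n_s$. A law of large numbers then finishes the
argument, provided that the variables $A^n_s$ are uniformly integrable.

Uniform integrability is the one delicate point. Bounding the variance of
$A^n_s$ would lead back to fourth moments. We use instead the function
\[
\Phi(u,v)=uv\log(1+u+v),\qquad u,v\geq0 .
\]
It grows faster than $uv$, and yet
\begin{equation}\label{eq:Phi}
\Phi_{uu}=\frac{2v}{1+u+v}-\frac{uv}{(1+u+v)^2}\leq2,
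\qquad\text{and likewise}\qquad \Phi_{vv}\leq2 .
\end{equation}
The mixed derivative is unbounded, but it never appears, since the two
populations do not jump together. Hence second moments alone control
$\E\,\Phi(\xi_t(x),\eta_t(x))$.

Several ingredients are borrowed. Identifying the limit by averaging the
quadratic variation is the usual route to a finite system scheme; see
\cite{CGS95}, and \cite{DKM17} for a version with semimartingale
characteristics. The martingales in Lemma~\ref{lem:mart}(a) are those of
\cite{DP98} and \cite[Section 5]{JM23}, and estimates like those of
Lemma~\ref{lem:walk} are in \cite{CGS95}; we prove both lemmas here. Deriving a
martingale inequality from a separately concave function, here $\Phi-u^2-v^2$,
is Burkholder's method \cite{Bur84}. The function $\Phi$ is a variant of
$uv\log(u^2+v^2)$, the classical example with bounded pure second derivatives
and an unbounded mixed one. The truncation in Section~\ref{sec:avg} follows the
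proof of Andrews' weak law for uniformly integrable mixingales \cite{And88}. Our
contribution is the use of $\Phi$ to obtain uniform integrability in this model,
and the resulting proof.

\section{Moment Computations on $\Lambda_n$}\label{sec:moments}

Constants denoted by $C$ may change from line to line and depend only on
$d,\kappa,\gamma,\sigma$ and $\bar\theta$. The first lemma is the only place
where $d\geq3$ is used.

\begin{lem}\label{lem:walk}
Let $\varepsilon_n(t)=\max_{x,y}|Np_t(x,y)-1|$. Then
$\varepsilon_n(N\delta)\to0$ as $n\to\infty$ for every $\delta>0$, and
\begin{equation}\label{eq:green}
\int_0^{Nt}p_{2s}(x,x)\,ds\leq t+C\qquad
\text{for all } n\geq1,\ t\geq0,\ x\in\Lambda_n .
\end{equation}
\end{lem}

\begin{proof}
The characters of the torus are eigenfunctions of $-Q$, with eigenvalues
\[
\lambda_k=\frac\kappa d\sum_{j=1}^d\Bigl(1-\cos\frac{2\pi k_j}{2n+1}\Bigr)
\geq c|k|^2N^{-2/d},\qquad k\in\Lambda_n,
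\]
where $c=8\kappa/d$. Fourier inversion gives
$\varepsilon_n(t)\leq\sum_{k\in\Lambda_n\setminus\{0\}}e^{-\lambda_kt}$. Thus
\[
\varepsilon_n(N\delta)\leq\sum_{k\in\Z^d\setminus\{0\}}
e^{-c\delta N^{1-2/d}|k|^2}\longrightarrow0,
\]
and
\[
\int_0^\infty\varepsilon_n(s)\,ds
\leq CN^{2/d}\sum_{k\in\Lambda_n\setminus\{0\}}|k|^{-2}
\leq CN^{2/d}n^{d-2}\leq CN .
\]
Since $p_{2s}(x,x)\leq(1+\varepsilon_n(2s))/N$, this implies \eqref{eq:green}.
\end{proof}

The next lemma contains the key inequality.

\begin{lem}\label{lem:mart}
Start the chain from any deterministic state. Fix $t\geq0$ and
$f:\Lambda_n\to\R_+$. For $s\in[0,t]$ put $f_s=P_{t-s}f$,
$U_s=\langle\xi_s,f_s\rangle$, $V_s=\langle\eta_s,f_s\rangle$, and
\[
\Gamma_s(\xi,\eta)=\sum_{y\neq z}q_{yz}\,\xi(y)\bigl(f_s(z)-f_s(y)\bigr)^2
+\tg\sum_y\xi(y)\eta(y)f_s(y)^2 .
\]

\textup{(a)} The following processes are martingales on $[0,t]$:
\[
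U_s,\quad V_s,\quad U_sV_s,\quad
U_s^2-\int_0^s\Gamma_r(\xi_r,\eta_r)\,dr,\quad
V_s^2-\int_0^s\Gamma_r(\eta_r,\xi_r)\,dr .
\]

\textup{(b)} We have
\[
\E\,\Phi(U_t,V_t)\leq\Phi(U_0,V_0)
+\E\int_0^t\bigl(\Gamma_s(\xi_s,\eta_s)+\Gamma_s(\eta_s,\xi_s)\bigr)\,ds .
\]
\end{lem}

\begin{proof}
Let $\Psi(u,v)$ be one of the functions $u$, $v$, $uv$, $u^2$, $v^2$, $\Phi$.
Set $F(s,\xi,\eta)=\Psi(u,v)$, where $u=\langle\xi,f_s\rangle$ and
$v=\langle\eta,f_s\rangle$. Let $\tau_m$ be the first time at which
$\bxi_s+\bet_s>m$, so that $\tau_m\uparrow\infty$. By Dynkin's formula,
\begin{equation}\label{eq:dynkin}
\Psi(U_{s\wedge\tau_m},V_{s\wedge\tau_m})
-\int_0^{s\wedge\tau_m}(\partial_r+L)F(r,\xi_r,\eta_r)\,dr
\end{equation}
is a martingale. The formula applies because before $\tau_m$ the chain stays in
a finite set, $\Psi$ grows at most quadratically in each variable separately,
and $\sigma^2<\infty$.

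List the transitions out of $(\xi,\eta)$ that act on $\xi$, and suppose that the
$i$th has rate $\rho_i$ and changes $u$ by $h_i$. Define $\rho'_j$ and $h'_j$ in
the same way for $\eta$ and $v$. Since $\nu$ has mean $1$ and variance
$\sigma^2$,
\[
\sum_i\rho_ih_i=\langle\xi,Qf_s\rangle=-\partial_s\langle\xi,f_s\rangle,
\qquad \sum_i\rho_ih_i^2=\Gamma_s(\xi,\eta),
\]
and symmetrically for $\eta$. Therefore
\begin{align*}
(\partial_s+L)F
={}&\sum_i\rho_i\bigl[\Psi(u+h_i,v)-\Psi(u,v)-h_i\Psi_u(u,v)\bigr]\\
&+\sum_j\rho'_j\bigl[\Psi(u,v+h'_j)-\Psi(u,v)-h'_j\Psi_v(u,v)\bigr].
\end{align*}
This vanishes for $\Psi=u$, $v$ and $uv$. It equals $\Gamma_s(\xi,\eta)$ for
$\Psi=u^2$, and $\Gamma_s(\eta,\xi)$ for $\Psi=v^2$. For $\Psi=\Phi$, Taylor's
formula and \eqref{eq:Phi} bound the two brackets by $h_i^2$ and $(h'_j)^2$, so
\[
(\partial_s+L)F\leq\Gamma_s(\xi,\eta)+\Gamma_s(\eta,\xi).
\]
Taking expectations in \eqref{eq:dynkin} and using Fatou's lemma as
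$m\to\infty$ gives (b).

For (a) it remains to remove the stopping. When $f\equiv1$ we have
$\Gamma_s(\xi,\eta)=\tg\langle\xi,\eta\rangle\leq\tg\,\bxi\bet$. The stopped
martingales for $\Psi=u^2$ and $\Psi=uv$ then give
\[
\E\,\bxi_{t\wedge\tau_m}^2\leq\bxi_0^2+\tg\,t\,\bxi_0\bet_0 ,
\]
and similarly for $\bet$. By Doob's inequality and monotone convergence,
$S=\sup_{s\leq t}(\bxi_s+\bet_s)$ is square integrable. For any $f$, the five
processes in (a) are bounded on $[0,t]$ by a constant multiple of $(1+S)^2$, so
dominated convergence applies.
\end{proof}

We now return to the initial state $\xi_0\equiv\theta_1$,
$\eta_0\equiv\theta_2$.

\begin{cor}\label{cor:moments}
\textup{(a)} The processes
\[
X^n_t,\quad Y^n_t,\quad X^n_tY^n_t,\quad
(X^n_t)^2-\tg\int_0^tA^n_s\,ds,\quad (Y^n_t)^2-\tg\int_0^tA^n_s\,ds
\]
are $(\mathcal{F}_{Nt})$-martingales, and
$\E A^n_t=\E X^n_tY^n_t=\theta_1\theta_2$.

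\textup{(b)} For all $n\geq1$, $t\geq0$ and $K>1$,
\[
\E(A^n_t-K)^+\leq\frac{C(1+t)}{\log K}.
\]
\end{cor}

\begin{proof}
Lemma~\ref{lem:mart}(a) with $f\equiv1$ gives the martingales. With $f=\delta_x$
it gives
\begin{equation}\label{eq:means}
\E\,\xi_s(x)=\theta_1,\qquad \E\,\eta_s(x)=\theta_2,\qquad
\E\,\xi_s(x)\eta_s(x)=\theta_1\theta_2
\end{equation}
for all $s$ and $x$. This proves (a).

For (b), take $f=\delta_x$ and the time horizon $Nt$ in Lemma~\ref{lem:mart}.
Since $f_s\geq0$, we have $(f_s(z)-f_s(y))^2\leq f_s(z)^2+f_s(y)^2$. By
\eqref{eq:means} and the symmetry of $Q$,
\[
\E\,\Gamma_s(\xi_s,\eta_s)
\leq(2\kappa\theta_1+\tg\theta_1\theta_2)\sum_yf_s(y)^2
\leq C\,p_{2(Nt-s)}(x,x),
\]
and the same bound holds for $\E\,\Gamma_s(\eta_s,\xi_s)$. Now
Lemma~\ref{lem:mart}(b) and \eqref{eq:green} yield
\[
\E\,\Phi\bigl(\xi_{Nt}(x),\eta_{Nt}(x)\bigr)\leq C(1+t).
\]
If $uv>K$ then $u+v>\sqrt K$. Hence $(uv-K)^+\leq2\Phi(u,v)/\log K$ for all
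$u,v\geq0$. Averaging over $x$ and using the convexity of $a\mapsto(a-K)^+$
gives (b).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The theorem rests on the following proposition, which is proved in
Section~\ref{sec:avg}.

\begin{prop}\label{prop:avg}
For every $T>0$,
\[
\lim_{n\to\infty}\E\sup_{t\leq T}
\Bigl|\int_0^t\bigl(A^n_s-X^n_sY^n_s\bigr)\,ds\Bigr|=0 .
\]
\end{prop}

We combine it with the driftless, isotropic case of a standard result.

\begin{thm}[{\cite[Chapter 7, Theorem 4.1]{EK86}}]\label{thm:EK}
Let $a:\R^2\to\R_+$ be continuous. Suppose that for each initial law the
equation $dZ=\sqrt{a(Z)}\,dw$, driven by a planar Brownian motion $w$, has a
weak solution on $[0,\infty)$ that is unique in law. Let $Z^n=(X^n,Y^n)$ be
c\`adl\`ag processes with $Z^n_0\to z$ in probability. Let $H^n$ be continuous
nondecreasing processes with $H^n_0=0$ such that $X^n$, $Y^n$, $X^nY^n$,
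$(X^n)^2-H^n$ and $(Y^n)^2-H^n$ are martingales in the filtration generated by
$(Z^n,H^n)$. Assume that for every $T>0$,
\begin{enumerate}
\item[(i)] $\E\sup_{t\leq T}|Z^n_t-Z^n_{t-}|^2\to0$;
\item[(ii)] $\sup_{t\leq T}|H^n_t-\int_0^ta(Z^n_s)\,ds|\to0$ in probability.
\end{enumerate}
Then $Z^n$ converges in law in $D([0,\infty),\R^2)$ to the solution started
at $z$.
\end{thm}

Well-posedness of \eqref{eq:XY} is known, and we include the short argument.

\begin{lem}\label{lem:unique}
For $a(x,y)=\tg x^+y^+$, the equation $dZ=\sqrt{a(Z)}\,dw$ has a weak solution
for each initial law, and it is unique in law. A solution started in $\R_+^2$
stays there, and so solves \eqref{eq:XY}.
\end{lem}

\begin{proof}
A solution $Z=(X,Y)$ exists because $\sqrt a$ is continuous with linear growth.
Since $\sqrt a$ is locally Lipschitz on $(0,\infty)^2$, pathwise uniqueness
holds up to $\tau=\inf\{t\geq0:Z_t\notin(0,\infty)^2\}$. (See
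\cite[Chapter 5, Section 3]{EK86} for these facts and for the Yamada--Watanabe
theorem.)

Suppose that $\tau<\infty$ and, say, $X_\tau\leq0$. On any time interval on
which $X<0$ its quadratic variation is constant, and hence so is $X$. Therefore
$X$ cannot fall below $X_\tau$ after time $\tau$. Thus $X_{\tau+\cdot}-X_\tau$
is a nonnegative local martingale started at $0$, so it vanishes. Then $a(Z)=0$
after $\tau$, and $Z$ is constant from $\tau$ on. This gives the last assertion
and pathwise uniqueness, which implies uniqueness in law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem~\ref{thm:EK} with $a(x,y)=\tg x^+y^+$ and
$H^n_t=\tg\int_0^tA^n_s\,ds$. Lemma~\ref{lem:unique} gives well-posedness,
Corollary~\ref{cor:moments}(a) gives the martingales, and
Proposition~\ref{prop:avg} gives (ii).

To check (i), note that migration does not change $Z^n$, while a branching event
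with $k$ offspring moves it by a distance $|k-1|/N$. The expected number of such
events up to time $NT$, in both populations together, is
\[
2\gamma\nu_k\int_0^{NT}\E\langle\xi_s,\eta_s\rangle\,ds
=2\gamma\nu_k\theta_1\theta_2N^2T .
\]
Bounding the largest squared jump by $1/N$ plus the sum of all squared jumps
that exceed $1/N$, we get
\[
\E\sup_{t\leq T}|Z^n_t-Z^n_{t-}|^2\leq\frac1N
+2\gamma\theta_1\theta_2T\sum_{k:\,|k-1|>\sqrt N}(k-1)^2\nu_k\longrightarrow0 .
\]
This proves convergence in path space. The limit has continuous paths, so
convergence at each fixed time follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:avg}}\label{sec:avg}

We drop the superscript $n$ and write $R_t=\int_0^t(A_s-X_sY_s)\,ds$. We first
show that $\E|R_t|\to0$ for fixed $t$. Take $\delta\in(0,1)$ and $K>1$, and put
\[
B_s=\E[A_{s+\delta}\mid\mathcal{F}_{Ns}],\qquad
D_s=A_{s+\delta}\wedge K-\E[A_{s+\delta}\wedge K\mid\mathcal{F}_{Ns}] .
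\]
By the Markov property both conditional expectations are functions of
$(\xi_{Ns},\eta_{Ns})$, so these processes are jointly measurable. Decompose
\begin{equation}\label{eq:split}
A_s-X_sY_s=(A_s-A_{s+\delta})+(A_{s+\delta}-B_s-D_s)+D_s+(B_s-X_sY_s).
\end{equation}
We estimate the integrals over $[0,t]$ of the four terms in turn.

The first integral equals $\int_0^\delta A_s\,ds-\int_t^{t+\delta}A_s\,ds$. Its
$L^1$ norm is at most $2\delta\theta_1\theta_2$.

The second term is $(A_{s+\delta}-K)^+$ minus its conditional expectation. By
Corollary~\ref{cor:moments}(b), its integral has $L^1$ norm at most
$Ct(1+t)/\log K$.

For the third term, $|D_s|\leq K$, the variable $D_s$ is
$\mathcal{F}_{N(s+\delta)}$-measurable, and $\E[D_s\mid\mathcal{F}_{Ns}]=0$.
Hence $\E D_rD_s=0$ whenever $|r-s|\geq\delta$, and
\[
\E\Bigl(\int_0^tD_s\,ds\Bigr)^2\leq2\delta tK^2 .
\]

For the fourth term, use the Markov property and the martingale $UV$ of
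Lemma~\ref{lem:mart}(a), with $f=\delta_x$ and time horizon $N\delta$. This
gives
\[
B_s=\frac1N\sum_xP_{N\delta}\xi_{Ns}(x)\,P_{N\delta}\eta_{Ns}(x)
=\frac1N\sum_{y,z}p_{2N\delta}(y,z)\,\xi_{Ns}(y)\eta_{Ns}(z).
\]
Replacing $p_{2N\delta}(y,z)$ by $1/N$ turns the right side into $X_sY_s$.
Therefore $|B_s-X_sY_s|\leq\varepsilon_n(2N\delta)X_sY_s$.

Together these four bounds give
\[
\E|R_t|\leq2\delta\theta_1\theta_2+\frac{Ct(1+t)}{\log K}+K\sqrt{2\delta t}
+t\,\theta_1\theta_2\,\varepsilon_n(2N\delta).
\]
Let $n\to\infty$, using Lemma~\ref{lem:walk}, then $\delta\to0$, and finally
$K\to\infty$. We obtain $\E|R_t|\to0$.

It remains to make the convergence uniform in $t$. Since $A\geq0$, the function
$t\mapsto R_t+\int_0^tX_sY_s\,ds$ is nondecreasing. So for every $m\geq1$,
\[
\sup_{t\leq T}|R_t|\leq\sum_{j=1}^m|R_{jT/m}|+\frac Tm\sup_{s\leq T}X_sY_s .
\]
By Doob's inequality and Corollary~\ref{cor:moments}(a),
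\[
\E\sup_{s\leq T}X_sY_s\leq2\,\E(X_T^2+Y_T^2)\leq C(1+T).
\]
Letting $n\to\infty$ and then $m\to\infty$ completes the proof. \qed

\begin{rem}
The same proof covers random initial states, including the i.i.d.\
configurations suggested in \cite[Remark 2.7]{JM23} when they have third
moments. Suppose that $\sup_{n,x}\E[\xi_0(x)^3+\eta_0(x)^3]<\infty$ and that
$(X^n_0,Y^n_0)\to\bar\theta\in\R_+^2$ in probability. The constant initial state
was used only to bound from above the expectations of $\xi_s(x)$, $\eta_s(x)$,
$\xi_s(x)\eta_s(x)$, $X^n_sY^n_s$, $(X^n_0)^2+(Y^n_0)^2$ and, for $f=\delta_x$,
$\Phi(U_0,V_0)\leq(U_0+V_0)^3$. Lemma~\ref{lem:mart}(a), applied conditionally
on the initial state, and Jensen's inequality bound all of these uniformly in
$n$, $s$ and $x$. So Theorem~\ref{thm:main} holds for such initial states too.
\end{rem}

\end{document}
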